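# Certification of Gaussian Boson Sampling against arbitrary states via test graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaussian Boson Sampling devices are usually validated by excluding a short list of classical models, for instance through the feature vectors of the encoded graph. Passing such a test does not show that the intended state was prepared. In this work we certify the fidelity of the source against every alternative state, including partially distinguishable ones, using only a trusted programmable interferometer and photon counting. For $m$ equally squeezed modes and at most $m/4$ photons, two test graphs detect an infidelity $\varepsilon$ with confidence $1-\delta$ from $256\,\varepsilon^{-1}\ln(1/\delta)$ samples. This number does not depend on the size of the device and is optimal up to a constant. The same scaling holds on large devices at any bounded photon density. For arbitrary squeezing parameters, and hence for arbitrary graphs, we give a fidelity witness with polynomial sample cost. For bipartite graphs and for equal squeezing, the witness also tolerates calibrated uniform loss.

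## Introduction

Gaussian Boson Sampling (GBS) is the task of counting photons after squeezed light has crossed a linear interferometer [1]. Its output probabilities are hafnians, which count the weighted perfect matchings of a graph encoded in the device [2]. These quantities are hard to compute, so it is also hard to check that a device works.

Giordani *et al.* [3] turned the link with graphs into a validation method. They showed numerically, for up to 22 photons, that graph feature vectors and kernels separate GBS from four classical samplers. The method was later applied to the Borealis machine [4]. Other tests use two-point correlators [5], binned detectors [6] or the linear cross-entropy [7], and a Gaussian model of a device can be learnt from its samples [8]. These approaches compare selected statistics or work within a family of models. They do not bound the distance of an arbitrary source from the ideal one.

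Guarantees of that kind have required other resources or other inputs. Homodyne and heterodyne witnesses [9,10] need a local oscillator, and their cost grows with the number of modes and as $\varepsilon^{-2}$. A recent protocol with local measurements reaches $O(2^m/\varepsilon)$ samples for Gaussian states [11]. Gaussianity can be tested with a constant number of copies [12], but by joint measurements and without identifying the state. With passive optics and photon counting alone, one can estimate observables by classical shadows [13] and certify single-photon inputs [14,15]. In particular, Robbio *et al.* [15] certify the indistinguishability of single photons in distinct modes with an optimal $O(1/\varepsilon)$ samples. They list the extension to GBS inputs as an open problem.

Here we solve that problem, and we certify the full state at each photon number, not only its indistinguishability. The first method programs graphs for which many hafnians vanish, and is sample-optimal for equal squeezing. The second completes the feature vectors to a fidelity witness for any graph. To our knowledge, these are the first efficient certificates of GBS that need neither a phase reference nor a model of the source.

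We begin by defining the fidelity that photon counting can access. We then identify what feature vectors miss and present the two methods. The proofs are in the Appendices.

## Gaussian Boson Sampling, graphs and fidelity

**Background.** Let $m\ge2$ modes carry squeezed vacua with parameters $s_1\ge\dots\ge s_m\ge0$, where $s_1>0$, and put $\lambda_i=\tanh s_i$. After a circuit $U$, the pattern $\vec n$ has probability

$$
\Pr(\vec n)\propto \frac{|\mathrm{Haf}(B_{\vec n})|^2}{\prod_i n_i!},\qquad B=U\,\mathrm{diag}(\lambda_1,\dots,\lambda_m)\,U^t . \tag{1}
$$

Here $B_{\vec n}$ repeats row and column $i$ of $B$ exactly $n_i$ times [1]. Up to scale, any weighted adjacency matrix can be written in this form. For even $n$, the normalized $n$-photon component of the input is

$$
|\psi_n\rangle\propto\Big(\sum_i\lambda_i a_i^{\dagger2}\Big)^{n/2}|0\rangle .
$$

For odd $n$ we set $\psi_n=0$.

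**Fidelity of the source.** The real source may emit any state, with any internal degrees of freedom such as frequency or arrival time. Passive optics and photon counting see neither these labels nor coherences between different total photon numbers. The source is therefore described by a photon-number distribution $p_n$ and by reduced states $\rho_n$ on $(\mathbb C^m)^{\otimes n}$ [14,15]. The circuit acts as $U^{\otimes n}$, and the detectors measure the standard basis and discard the order of the factors. The photons are indistinguishable when $\rho_n$ is supported on the symmetric subspace. We define

$$
F=\sum_n p_n\langle\psi_n|\rho_n|\psi_n\rangle .
$$

If events are post-selected on $n$, then $p_n$ denotes the post-selected distribution.

A bound on $F$ controls every later use of the source. For any circuit, the output distribution at fixed $n$ is within total variation distance $\sqrt{1-F}$ of the ideal one, on average over $p_n$. This follows from the Fuchs–van de Graaf inequality and concavity of the square root.

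We assume that the runs are independent and identically distributed, and that the source does not depend on the programmed circuit. The circuit and the number-resolving detectors are trusted, and are lossless unless stated otherwise.

## Graph-based certification algorithms

**Feature vectors.** An orbit $\mathcal O$ is the set of all permutations of a pattern. The feature vectors of Ref. [3] list orbit probabilities for Haar-random circuits. They have two exact blind spots.

First, by Schur's lemma, the Haar average of any symmetric $n$-photon state is maximally mixed on the symmetric subspace [16]. Hence

$$
\mathbb E_U\Pr(\mathcal O\mid n)=|\mathcal O|\Big/\binom{m+n-1}{n}
$$

for squeezed, thermal and coherent light alike. This explains why their averages coincide at fixed $n$ in Ref. [3].

Second, the Haar measure is invariant under a fixed unitary applied to the source. Such a unitary therefore leaves the whole distribution of feature vectors and kernels unchanged. Take equal squeezing and $m$ even, and apply the phase $i$ to half of the modes. The overlap of the new state with $\psi_{2k}$ is proportional to the coefficient of $t^k$ in $(1-t)^{-m/4}(1+t)^{-m/4}$, which vanishes for odd $k$. At $n=22$, for example, a source with $F=0$ cannot be told from the ideal one by any classifier of these data.

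**Certification via test graphs.** Suppose that all $\lambda_i$ are equal and that $m\ge6$ is even. Let $B$ be a real symmetric orthogonal matrix, and let $V$ be a symmetric unitary square root of $B$, taken separately on each connected component. For every $O\in SO(m)$, the circuit $U=VO$ satisfies $UU^t=B$. An ideal source thus encodes the same graph for all $O$, while a faulty source in general does not. We draw a fresh Haar-random $O$ in each run and use two graphs.

1. *Matching test.* The graph consists of the $m/2$ disjoint edges $\{2j-1,2j\}$. The run is rejected if the sampled subgraph has no perfect matching, that is, if $n_{2j-1}\ne n_{2j}$ for some $j$.

2. *Hadamard test.* Let $D\ge4$ be a power of two. The graph consists of $\lfloor m/D\rfloor$ disjoint complete bipartite graphs on $D/2+D/2$ vertices, with a loop on each leftover vertex. The two sides of a component are labelled by bit strings $u,v$, and the edge $uv$ has weight $(-1)^{u\cdot v}\sqrt{2/D}$. The run is rejected if some component holds exactly four photons and their $4\times4$ hafnian is zero.

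Hafnians factorize over components, so by Eq. (1) an ideal source is never rejected. The second rule is a suppression law of Hong–Ou–Mandel type [17]. Both rules can be checked in polynomial time.

In each run we perform the matching test with probability $1/100$ and the Hadamard test otherwise. We keep the events whose total photon number lies in a chosen subset of the window $[n_0/2,n_0]$. Let $P_{\rm rej}$ be the probability that a kept event is rejected.

**Theorem 1.**

*(a) Let $4\le n_0\le m/4$, and let $D$ be the largest power of two not exceeding $m/n_0$. Then every source satisfies*

$$
\frac{1-F}{256}\le P_{\rm rej}\le 1-F .
$$

*(b) Let $m/4<n_0\le Cm$, put $c=1/(4C+4)$, and suppose $m\ge 8/c$. Take $D=4$, and let the matching test also reject when fewer than $cm$ detectors are dark. Then every source satisfies $P_{\rm rej}\ge\gamma_C(1-F)$, where $\gamma_C>0$ depends only on $C$. The ideal source has $P_{\rm rej}\le e^{-c^2m}$.*

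We accept the source if none of $N$ kept events is rejected, as in standard state verification [18]. In case (a) the ideal source is always accepted. A source with $F\le1-\varepsilon$ is accepted with probability at most $\delta$ once

$$
N\ge 256\,\varepsilon^{-1}\ln(1/\delta).
$$

For example, take $m=400$ and $n_0=22$, as in Ref. [3]. Then $1.2\times10^4$ events exclude every source with $F\le0.9$ at 99% confidence. The same number suffices for any larger device with $n_0\le m/4$. If the device also has unsqueezed ports, we leave them uncoupled and reject whenever one of them clicks, and the theorem is unchanged.

No protocol can improve this scaling. Let $\sigma$ be an $n$-photon state orthogonal to $\psi_n$, and consider $(1-\varepsilon)|\psi_n\rangle\langle\psi_n|+\varepsilon\sigma$. With probability $(1-\varepsilon)^N$, all $N$ copies are ideal. A test that accepts the ideal source with probability at least $1/2$ therefore needs $(1-\varepsilon)^N\le2\delta$. This gives $N=\Omega(\varepsilon^{-1}\ln(1/\delta))$, even with collective measurements.

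When the photons are known to be indistinguishable, a single graph feature measures the fidelity. Appendix A shows that, for any photon number, the probability $P_{\rm match}$ that the sampled subgraph in the matching test has a perfect matching obeys

$$
F\le P_{\rm match}\le F+\frac{1-F}{m-1}. \tag{2}
$$

**Certification of arbitrary graphs.** A general graph requires unequal squeezing, which breaks the orthogonal symmetry. We then use the brightest mode as an internal reference.

On $(\mathbb C^m)^{\otimes n}$, let $E_{ij}$ be the sum of $|i\rangle\langle j|$ over the $n$ factors. On symmetric states it equals $a_i^\dagger a_j$. Put $\mu_i=\lambda_i/\lambda_1\in[0,1]$ and define

$$
L_i=E_{1i}-\mu_iE_{i1},\qquad H=\sum_{i=2}^mL_i^\dagger L_i,\qquad S=\sum_{\alpha<\beta}\frac{1-\mathrm{swap}_{\alpha\beta}}2 ,
$$

where $\alpha,\beta$ label the factors. Let $P_{\rm odd}$ project onto an odd number of photons in mode 1. Our witness is

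$$
W=H+S+P_{\rm odd}.
$$

Number-conserving operators that annihilate states like $\psi_n$, and Hamiltonians built from them, were studied in Ref. [19]. The new ingredient is a spectral gap that is uniform in $m$, $n$ and the squeezing.

**Theorem 2.** *For all squeezing parameters and all $n\ge1$,*

$$
1-|\psi_n\rangle\langle\psi_n|\ \le\ W\ \le\ mn^2\big(1-|\psi_n\rangle\langle\psi_n|\big). \tag{3}
$$

*Hence every source has $F\ge1-\langle W\rangle$, with equality for the ideal source. If $\langle n^4\rangle\le n_0^4$, passive circuits and photon counting estimate $\langle W\rangle$ within $\varepsilon$, with confidence $1-\delta$, from $O\big(m^2n_0^4\,\varepsilon^{-2}\ln(1/\delta)\big)$ samples.*

*If $s_1=s_2$, the term $P_{\rm odd}$ can be omitted. In that case the measurement may have any known uniform efficiency $\eta>0$, at the price of a factor $\eta^{-4}$ in the number of samples.*

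Without loss, the moment condition can be enforced by post-selecting $n\le n_0$. With loss it is an assumption, and both it and $F$ refer to the state before the loss. The condition $s_1=s_2$ holds for equal squeezing. It also holds for every bipartite graph, whose nonzero singular values come in pairs.

The term $S$ is a linear function of the Haar-averaged orbit probabilities (Appendix D). Feature vectors therefore supply the part of the certificate that concerns indistinguishability. The term $H$ supplies what they miss.

## Discussion

We have replaced the comparison with selected classical samplers by a guarantee against all states. The hardware is that of the kernel method of Ref. [3], a reconfigurable interferometer with number-resolving detectors. We do ask more of it, since the circuit must be trusted and is redrawn in each run. Some such resource is expected to be necessary, because certifying flat distributions from their samples alone takes exponentially many runs [20].

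The results have limits. The certificate concerns the state at each total photon number. The distribution $p_n$ is observed directly and must be compared with its target separately. The constant $\gamma_C$ decreases quickly with the photon density. Theorem 1 does not correct for loss, and we do not claim that the polynomial in Theorem 2 is optimal. It remains open whether a size-independent number of samples suffices for unequal squeezing, and whether threshold detectors are enough.

## Appendix A: The matching test

Let $B$ be the matching graph and $\Phi=\mathrm{diag}(e^{i\phi_1},e^{-i\phi_1},e^{i\phi_2},e^{-i\phi_2},\dots)$. The projector onto patterns with $n_{2j-1}=n_{2j}$ for all $j$ is the average of $\Phi^{\otimes n}$ over the phases.

Since $\Phi B\Phi^t=B$, the matrices $V^{-1}\Phi V$ are both unitary and orthogonal. They form a torus of dimension $r=m/2$, which is a maximal torus of $SO(m)$. The test thus projects onto the zero-weight space of a random maximal torus. By Schur's lemma, its average acts on an irreducible representation $\mathcal V$ of $SO(m)$ as the scalar $\dim\mathcal V_0/\dim\mathcal V$, where $\mathcal V_0$ is the zero-weight space.

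Such ratios are known in Lie theory [21]. We include a proof of the bound that we need.

**Lemma 1.** *If $\mathcal V$ is nontrivial and $m\ge6$, then $\dim\mathcal V_0/\dim\mathcal V\le1/(m-1)$.*

*Proof.* The $2r(r-1)$ roots of $SO(2r)$ form one orbit of the Weyl group. Their weight spaces in $\mathcal V$ therefore have a common dimension $d$.

A nonzero vector of $\mathcal V_0$ annihilated by all $r$ simple raising operators would be a highest-weight vector of weight zero, and $\mathcal V$ would be trivial. These operators therefore embed $\mathcal V_0$ into a space of dimension $rd$. Hence

$$
\dim\mathcal V\ge\dim\mathcal V_0+2r(r-1)d\ge(2r-1)\dim\mathcal V_0 .\qquad\square
$$

Invariant vectors thus always pass, and vectors orthogonal to them pass with probability at most $1/(m-1)$. The invariant vectors in the symmetric subspace are the multiples of $\psi_n$. This proves Eq. (2).

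## Appendix B: The Hadamard test and proof of Theorem 1

**Invariant states.** Odd $n$ always fails the matching test, so let $n=2k$. For a perfect matching $M$ of the $2k$ tensor factors, let $|M\rangle$ be the product of the vectors $\sum_i|ii\rangle$ over the pairs of $M$. We use two published facts.

- The $SO(m)$-invariant tensors are spanned by the $|M\rangle$ and by tensors with a Levi-Civita factor [22]. The latter are antisymmetric in $m$ indices, so they lie in isotypic components of the symmetric group $S_{2k}$ whose diagrams have $m$ rows.

- The space of functions on matchings is the multiplicity-free sum of the irreducible representations $[2\nu]$ of $S_{2k}$. Here $\nu$ runs over the partitions of $k$, and $2\nu$ has doubled rows. The Gram matrix is $G_m(M,M')=\langle M|M'\rangle=m^{\ell}$, where $\ell$ is the number of loops in $M\cup M'$. It acts on $[2\nu]$ as the scalar [23]

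$$
g_\nu(m)=\prod_{(i,j)\in\nu}y_{ij},\qquad y_{ij}=m+2j-i-1, \tag{B1}
$$

where $(i,j)$ is the box in row $i$ and column $j$.

The partition $\nu=(k)$ gives $\psi_n\propto\sum_M|M\rangle$. The other partitions describe partially distinguishable light that passes the matching test.

**Lemma 2.** *Let $\nu\ne(k)$, and suppose that $2D\le y_-\le y_{ij}\le y_+$ for all boxes of $\nu$. Put $K=\lfloor m/D\rfloor$ and $q=(1-D/y_-)^k$. Then the Hadamard test rejects any state proportional to $\sum_M\xi_M|M\rangle$, with $\xi\in[2\nu]$, with probability at least*

$$
\left[\frac{16\,y_+^2}{3KD^2kq}+\frac{2y_+^4}{y_-^4q^2}\right]^{-1}. \tag{B2}
$$

*Proof.* Take $\|\xi\|=1$, so that the squared norm of the state is $g_\nu(m)$. The rotation $O$ leaves the state unchanged. We bound the first two moments of the number of components that fail.

*Four photons in one component.* After $V$, a matching state has amplitude $\prod_{\{\alpha,\beta\}\in M}B_{x_\alpha x_\beta}$ on the basis vector $|x_1x_2\cdots\rangle$. Consider the $3\times3$ matrix of the rejection projector between the three matching states of four photons in one component.

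This matrix is invariant under permutations of the three matchings. It annihilates $(1,1,1)$, because the amplitude of the sum of the three states is the hafnian. It therefore equals $\tau(1-J/3)$ for some $\tau$, where $J$ is the all-ones matrix.

A single matching state has squared norm $D^2$ and places its two pairs on independent uniform edges $uv$ and $u'v'$. The hafnian vanishes exactly when $(u+u')\cdot(v+v')=1$ modulo 2, which has probability $(1-2/D)/2$. Hence $2\tau/3=D(D-2)/2$, and

$$
\tau=\tfrac34D(D-2)\ge\tfrac38D^2 .
$$

*Projectors on matchings.* For a set $T$ of four factors, define an orthogonal projector $\Pi_T$ on functions of matchings. It restricts to the matchings in which $T$ is a union of two pairs, and then applies $1-J/3$ to the three pairings of $T$.

Summing the matrix elements gives $\sum_T\Pi_T=[k(k-1)-A]/3$. Here $A(M,M')=1$ if $M$ and $M'$ differ in exactly two pairs, and is zero otherwise. The matrix $A$ is the coefficient of $m^{k-1}$ in $G_m$. By Eq. (B1), $\sum_T\Pi_T$ acts on $[2\nu]$ as

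$$
\omega=\frac13\Big[k(k-1)-\sum_{(i,j)\in\nu}(2j-i-1)\Big].
$$

Moving a box to the end of the first row lowers $\omega$. Among $\nu\neq(k)$, the minimum is therefore attained at $(k-1,1)$, so

$$
\omega\ge(2k-1)/3\ge k/2\ge1 .
$$

Next fix $M$ and put $u_T=(\Pi_T\xi)_M$. This vanishes unless $T$ is a union of two pairs of $M$. Two distinct such sets are either disjoint or share one pair. Moreover,

$$
0\le\sum_{e\in M}\Big|\sum_{T\supset e}u_T\Big|^2=2\sum_T|u_T|^2+\sum_{T,T'\text{ sharing one pair}}\bar u_Tu_{T'} .
$$

Now expand $\omega^2=\sum_M|\sum_Tu_T|^2$. The terms with $T=T'$ contribute $\omega$, and by the last inequality those sharing one pair contribute at least $-2\omega$. Projectors of disjoint sets commute, so

$$
\sum_{T\cap T'=\emptyset}\|\Pi_T\Pi_{T'}\xi\|^2\le\omega^2+\omega\le2\omega^2, \tag{B3}
$$

where the sum is over ordered pairs.

*Moments.* Project $|M\rangle$ onto the event that exactly the factors in $T$ occupy a given component. The result is zero unless $T$ is a union of pairs of $M$. In that case it is a product of matching states in dimensions $D$ and $m-D$. The probability that the component fails is therefore

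$$
P_1=\frac{\tau}{g_\nu(m)}\sum_T\langle\Pi_T\xi,\,G_{m-D}\,\Pi_T\xi\rangle ,
$$

where $G_{m-D}$ acts on the matchings of the complement of $T$.

The projector $\Pi_T$ commutes with permutations of that complement. By the branching rule, $\Pi_T\xi$ contains only representations $[2\kappa]$ with $\kappa\subset\nu$ and $|\kappa|=k-2$. For these,

$$
\frac{g_\kappa(m-D)}{g_\nu(m)}=\frac{\prod_{\kappa}(1-D/y_{ij})}{\prod_{\nu\setminus\kappa}y_{ij}}\ge\frac q{y_+^2}.
$$

Hence $P_1\ge\tau\omega q/y_+^2$.

The probability $P_2$ that two given components both fail has the same form. It involves $\tau^2$, the projectors $\Pi_T\Pi_{T'}$ for disjoint $T,T'$, and $G_{m-2D}$. Now $|\kappa|=k-4$ and $g_\kappa(m-2D)/g_\nu(m)\le y_-^{-4}$. By Eq. (B3), $P_2\le2\tau^2\omega^2/y_-^4$. For $k<4$ we simply have $P_2=0$.

By the Cauchy–Schwarz inequality, at least one component fails with probability at least

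$$
\frac{(KP_1)^2}{KP_1+K(K-1)P_2}\ge\Big[\frac1{KP_1}+\frac{P_2}{P_1^2}\Big]^{-1}.
$$

Inserting the bounds on $P_1$ and $P_2$, and using $\tau\omega\ge3D^2k/16$, gives Eq. (B2). $\square$

**Proof of part (a).** Let $R$ be the rejection operator, averaged over $O$ and over the two tests. It commutes with $SO(m)$ and with $S_n$, so it is enough to bound it on each joint isotypic component. On the non-invariant components, Lemma 1 gives

$$
R\ge\tfrac1{100}\cdot\tfrac45>\tfrac1{256}.
$$

Since $n<m$, the invariant components are spanned by matching states. The choice of $D$ and the window for $n$ give

$$
KD\ge\tfrac34m,\qquad \tfrac18m\le kD\le\tfrac12m,\qquad D\le \tfrac14m .
$$

Because $k\le m/8$, we may take $y_-=7m/8$ and $y_+=5m/4$. Then $q\ge1-kD/y_-\ge3/7$. The bracket in Eq. (B2) is at most

$$
\frac{5600}{27}+\frac{20000}{441}<253 .
$$

Thus $R\ge0.99/253>1/256$ for every $\nu\ne(k)$. Together with $R\psi_n=0$ and $R\le1$, this gives

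$$
\tfrac1{256}\big(1-|\psi_n\rangle\langle\psi_n|\big)\le R\le1-|\psi_n\rangle\langle\psi_n| .
$$

Averaging over $p_n$ completes the proof. $\square$

**Proof of part (b).** The non-invariant components are bounded as before.

By Schur–Weyl duality, a state whose diagram has $h$ rows occupies at least $h$ modes after any circuit. Components with $h>(1-c)m$ therefore always fail the dark-detector rule. These include all tensors with a Levi-Civita factor.

For the remaining invariant components, take $y_-=cm\ge8$ and $y_+=(1+C)m$. We have $K\ge m/8$ and $k\ge m/16$, and

$$
q=\Big(1-\frac4{cm}\Big)^k\ge e^{-8k/(cm)}\ge e^{-4C/c}.
$$

Eq. (B2) is then bounded below by a positive function of $C$, which proves the first claim.

The ideal source can fail only the dark-detector rule. On the matching graph, its $k$ pairs are uniformly distributed over all occupations of the $r=m/2$ edges. Exactly $e$ edges are empty with probability

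$$
\binom re\binom{k-1}{r-1-e}\Big/\binom{k+r-1}{r-1}.
$$

This is a hypergeometric law with $r-1$ draws and mean $r(r-1)/(k+r-1)\ge2cr$. Hoeffding's inequality [24] gives $\Pr(e<cr)\le e^{-2c^2r}=e^{-c^2m}$. $\square$

## Appendix C: Spectral gap of the witness

The following argument is an algebraic analogue of the Bochner method for Poincaré inequalities [25]. Note that $H$ preserves the parity of $\hat n_1=E_{11}$.

**Lemma 3.** *On symmetric $n$-photon states with even $\hat n_1$, we have $H\ge1-|\psi_n\rangle\langle\psi_n|$ and $H\psi_n=0$.*

*Proof.* *Kernel.* Represent states by homogeneous polynomials $f(z)$, with $a_i^\dagger=z_i$ and $a_i=\partial_i$. Put $Q=z_1^2+\sum_{i\ge2}\mu_iz_i^2$. The equation $Hf=0$ means that $z_1\partial_if=\mu_iz_i\partial_1f$ for all $i\ge2$. For even $n$, $Q^{n/2}$ is a solution.

Conversely, for any solution Euler's identity gives $Q\,\partial_1f=nz_1f$, and then $Q\,\partial_if=n\mu_iz_if$. So $fQ^{-n/2}$ is constant near $(1,0,\dots,0)$. The constant is the coefficient of $z_1^n$ in $f$, which vanishes for odd $n$ because $f$ is even in $z_1$. The kernel is therefore spanned by $\psi_n$.

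*Gap.* Let $Hf=Ef$ with $E>0$ and $\|f\|=1$. Write $a=a_1$, let $i,j$ range over $2,\dots,m$, and put

$$
v_i=L_if,\qquad x=\sum_ia_i^\dagger v_i,\qquad w=\sum_i\mu_ia_iv_i .
$$

All these vectors have odd $\hat n_1$. We have $\sum_i\|v_i\|^2=E$ and $Ef=\sum_iL_i^\dagger v_i=ax-a^\dagger w$. Therefore

$$
E^2=\langle x,\hat n_1x\rangle-2\,\mathrm{Re}\langle w,a^2x\rangle+\langle w,(\hat n_1+1)w\rangle . \tag{C1}
$$

On the odd number states of mode 1, define $\Theta|l\rangle=\sqrt{(l-1)/l}\,|l-2\rangle$, with $\Theta|1\rangle=0$. It satisfies

$$
(\hat n_1+2)\Theta=a^2,\qquad\Theta^\dagger(\hat n_1+2)\Theta=\hat n_1-1,\qquad\Theta a^\dagger f=af .
$$

The operators $b_i=a_i-\mu_ia_i^\dagger\Theta$ commute with one another, and $v_i=b_ia^\dagger f$. Hence $b_jv_i=b_iv_j$. Using $[a_i,a_j^\dagger]=\delta_{ij}$, we obtain

$$
\begin{aligned}
0&\le\sum_{i,j}\langle b_jv_i,(\hat n_1+2)\,b_iv_j\rangle\\
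&=\langle x,(\hat n_1+2)x\rangle-2\,\mathrm{Re}\langle w,a^2x\rangle+\langle w,(\hat n_1-1)w\rangle\\
&\quad-\sum_i\big\langle v_i,[\hat n_1+2-\mu_i^2(\hat n_1-1)]v_i\big\rangle .
\end{aligned}
$$

The operator in square brackets is at least 3, since $\mu_i\le1$ and $\hat n_1\ge1$. Comparing with Eq. (C1) gives

$$
3E\le E^2+2\big(\|x\|^2-\|w\|^2\big).
$$

A second square, expanded in the same way, gives

$$
0\le\langle\Theta x-w,(\hat n_1+2)(\Theta x-w)\rangle=E^2-\big(\|x\|^2-\|w\|^2\big).
$$

Combining the two inequalities yields $3E\le3E^2$, so $E\ge1$. $\square$

**Proof of Eq. (3).** The three terms of $W$ are positive. Each commutes with $S_n$ and with the parity of $\hat n_1$, so we can treat three sectors separately.

- On a nontrivial irreducible representation of $S_n$, the sum of all transpositions acts as the sum of the contents of the diagram. This is at most $\binom n2-n$. Hence $S\ge n/2\ge1$ outside the symmetric subspace.
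- On symmetric states with odd $\hat n_1$, we have $P_{\rm odd}=1$.
- On symmetric states with even $\hat n_1$, Lemma 3 applies.

This proves the lower bound. The upper bound follows from $W\psi_n=0$ and

$$
\|W\|\le(m-1)n^2+\binom n2+1\le mn^2 .
$$

If $s_1=s_2$, then $L_2$ generates rotations of $(z_1,z_2)$. The eigenvalues of $L_2^\dagger L_2$ are then squares of integers. Its kernel consists of polynomials in $z_1^2+z_2^2$ and the other variables, which are even in $z_1$. So $H\ge1$ on symmetric states with odd $\hat n_1$, and $P_{\rm odd}$ is not needed. $\square$

## Appendix D: Measuring the witness

Put $X_i=E_{1i}+E_{i1}$, and let $Y_i$ be the Hermitian operator $(E_{1i}-E_{i1})/\mathrm i$. Their commutator is $2\mathrm i(\hat n_1-\hat n_i)$, so

$$
L_i^\dagger L_i=\frac{(1-\mu_i)^2}4X_i^2+\frac{(1+\mu_i)^2}4Y_i^2-\frac{1-\mu_i^2}2(\hat n_1-\hat n_i).
$$

Four kinds of setting suffice, whether or not the photons are distinguishable.

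1. The identity circuit measures $P_{\rm odd}$ and the terms linear in the photon numbers.

2. Draw independent uniform signs $\zeta_i$ and put $u_i=\zeta_i(1-\mu_i)/2$. The average of $(\sum_iu_iX_i)^2$ over the signs is the sum of the $X_i^2$ terms. To measure it, mix mode 1 with the mode $u/\|u\|$ on a balanced beam splitter. Record $\|u\|^2(n_+-n_-)^2$, where $n_\pm$ are the counts at its two outputs. If $u=0$, record zero.

3. The $Y_i^2$ terms are measured in the same way, with $u_i=\zeta_i(1+\mu_i)/2$ and a phase $\pi/2$ on mode 1.

4. For Haar-random $U$, the average of $\sum_j(U^\dagger|j\rangle\langle j|U)^{\otimes2}$ is $(1+\mathrm{swap})/(m+1)$. Hence
$$
\binom n2-\frac{m+1}2\sum_j\binom{n_j}2
$$
is an unbiased estimator of $\langle S\rangle$. It depends only on the orbit of $\vec n$.

Each recorded value has modulus at most $mn^2$. Choosing a setting uniformly at random and multiplying by four gives an unbiased estimator of $\langle W\rangle$ with variance at most $16m^2n_0^4$. The median-of-means method then gives the sample bound in Theorem 2.

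Without $P_{\rm odd}$, every recorded value is a polynomial of degree at most two in the counts. Uniform loss multiplies the mean of $n_i$ by $\eta$. It multiplies the means of $n_i(n_i-1)$ and of $n_in_j$, for $i\ne j$, by $\eta^2$. Dividing these terms by the corresponding factors removes the bias. The values are then $O(mn^2/\eta^2)$, where $n$ is the photon number before the loss. This gives the factor $\eta^{-4}$ and completes the proof of Theorem 2. $\square$
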